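\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}\newcommand{\bL}{\mathbb L}\newcommand{\bD}{\mathbb D}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}\newcommand{\II}{\mathbf I}\newcommand{\IH}{I\!H}
\newcommand{\pH}{{}^{\mathbf p}\mathcal H}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Sym}{Sym}
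\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Moduli of sheaves on Du Val surfaces]{Intersection cohomology of moduli spaces of sheaves on Du Val surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all intersection Hodge numbers of the Hilbert schemes of points on any projective surface with ADE singularities. The answer is G\"ottsche's product multiplied by the vacuum character of a $W$-algebra. For such surfaces with nef anticanonical divisor, we then prove that the intersection Betti, Hodge and perverse numbers of moduli spaces of one-dimensional sheaves stabilize, and we express the limits through the root system of the singularities. This answers a question of Si and Zhang for these surfaces. Conversely, stabilization fails on every surface with rational singularities that are not all of type ADE.
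\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The low-degree cohomology of a moduli space of one-dimensional sheaves on a surface is expected to agree with that of a Hilbert scheme of points. For smooth surfaces with nef anticanonical divisor this is a theorem of Si and Zhang \cite{SZ}, which builds on \cite{PSSZ24,Yua23}. They ask what happens on surfaces with ADE singularities \cite[Question~5.7]{SZ}, and they point to two obstacles. Curves on such a surface need not be locally planar, and the intersection cohomology of its Hilbert schemes is unknown. In this paper we overcome both obstacles, and we show that among rational singularities the ADE hypothesis is necessary.

Let $S$ be a \emph{Du Val surface}, that is, a normal complex projective surface with at worst ADE singularities, and let $f:X\to S$ be its minimal resolution. Let $\fg$ be the semisimple Lie algebra whose Dynkin diagram is the dual graph of the exceptional curves. We write $\Phi^+$ for its positive roots and $\rho$ for their half sum, and normalize $(\alpha,\alpha)=2$ for roots. For a direct sum $V$ of pure Hodge structures, put $E(V)=\sum(-1)^{r+s}h^{r,s}(V)u^rv^s$. By G\"ottsche and Soergel \cite{GS93}, the series $\sum_nE(H^*(X^{[n]}))t^n$ equals
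\[
G_X(u,v,t)=\prod_{m\ge1}\prod_{r,s}\left(1-u^{r+m-1}v^{s+m-1}t^m\right)^{-(-1)^{r+s}h^{r,s}(X)}.
\]
Our first result extends this formula to the singular surface $S$.

\begin{thm}\label{thm:hilb}
For every Du Val surface $S$,
\[
\sum_{n\ge0}E\big(\IH^*(S^{[n]})\big)\,t^n=G_X(u,v,t)\prod_{\alpha\in\Phi^+}\left(1-(uvt)^{(\rho,\alpha)}\right).
\]
\end{thm}

The partition of $\Phi^+$ by heights is dual to the partition given by the exponents $e_j$ of $\fg$. If $G_S$ denotes the G\"ottsche product formed with the Hodge numbers of $S$, the right-hand side is therefore
\[
G_S(u,v,t)\cdot\prod_j\prod_{m>e_j}\frac1{1-(uvt)^m}.
\]
The second factor is the vacuum character of the principal $W$-algebra of $\fg$.

We turn to one-dimensional sheaves. Fix an ample Cartier divisor $H$. For an effective Weil divisor $\beta$ and $\chi\in\bZ$, let $M_{\beta,\chi}$ be the moduli space of semistable one-dimensional sheaves with Euler characteristic $\chi$ whose fundamental cycle lies in $|\beta|$. We view it as a reduced closed subscheme of the product of Simpson's moduli space with $|\beta|$, and denote the projection by
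\[h:M_{\beta,\chi}\to|\beta|.\]
Let $M^\circ_{\beta,\chi}$ be the preimage of the locus $|\beta|^{\mathrm{int}}$ of integral curves. These definitions make sense on any normal projective surface. We call $\beta$ \emph{$m$-very ample} if $H^0(\cO_S(\beta))$ surjects onto every quotient of $\cO_S(\beta)$ of length at most $m+1$. For any $\beta$ and $m$, the divisor $\beta+dH$ has this property when $d\gg0$.

The sum of the local class groups of $S$ is the quotient of the weight lattice of $\fg$ by the root lattice. Let $\varpi_\beta$ be the smallest dominant weight in the class of $\beta$ (see \S\ref{sec:stack}). It is zero when $\beta$ is Cartier. Put
\[
\Delta_\beta(x)=\prod_{\alpha\in\Phi^+}\left(1-x^{(\varpi_\beta+\rho,\alpha)}\right).
\]
We write $P_\bullet$ for the perverse filtration defined by $h$.

\begin{thm}\label{thm:stab}
For every Du Val surface $S$ there is a constant $m_S$ with the following property. Let $k\ge0$ and $\chi\in\bZ$, and let $\beta$ be a $(6k+m_S)$-very ample Weil divisor. Suppose that one of the following holds:
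\begin{enumerate}[(i)]
\item $Y=M_{\beta,\chi}$, and $-K_S$ is nef;
\item $Y=M^\circ_{\beta,\chi}$;
\item $Y=M_{\beta,\chi}$ is irreducible, and $\codim(Y\setminus M^\circ_{\beta,\chi},Y)>k$.
\end{enumerate}
Then $\IH^k(Y)$ is pure of weight $k$, and $\sum_iE(\Gr^P_i\IH^k(Y))\,t^i$ is the part of total degree $k$ in $u,v$ of
\begin{equation}\label{eq:refined}
\frac{(1-t)(1-uvt)}{1-uv}\;G_X(u,v,t)\;\Delta_\beta(uvt).
\end{equation}
In particular, $\dim\IH^k(Y)$ is the coefficient of $q^k$ in
\begin{equation}\label{eq:betti}
\Delta_\beta(q^2)\prod_{m\ge1}\frac{(1+q^{2m-1})^{b_1(X)}(1+q^{2m+1})^{b_1(X)}}{(1-q^{2m})^{b_2(X)+1}(1-q^{2m+2})}.
\end{equation}
\end{thm}

Case (i) covers all del Pezzo, K3 and Enriques surfaces with ADE singularities. It answers both the Betti and the Hodge part of \cite[Question~5.7]{SZ}, under the hypothesis on $K_S$ that is used there for smooth surfaces. The limit depends on $\beta$ only through its local classes, and this dependence is real. On the quadric cone, \eqref{eq:betti} begins with $1+2q^2+7q^4+16q^6$ for even multiples of a ruling, and with $1+3q^2+9q^4+23q^6$ for odd multiples.

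Our last result goes in the opposite direction.

\begin{thm}\label{thm:conv}
Let $S$ be a normal projective surface with rational singularities, at least one of which is not of type ADE. For every $\chi$, the numbers of irreducible components of $M_{dH,\chi}$ and of $M^\circ_{dH,\chi}$ tend to infinity with $d$.
\end{thm}

Since $\IH^0$ counts irreducible components, we obtain a characterization of ADE singularities.

\begin{cor}
Let $S$ be a normal projective surface with rational singularities and $-K_S$ nef. The intersection Betti numbers of $M_{dH,\chi}$ stabilize as $d\to\infty$ if and only if $S$ is a Du Val surface. For $M^\circ_{dH,\chi}$ the same holds with no assumption on $K_S$.
\end{cor}

The proofs of Theorems~\ref{thm:hilb} and \ref{thm:stab} have two ingredients. The first is a Weyl character formula for intersection complexes (Theorem~\ref{thm:weyl}). Lifting sheaves to the orbifold associated with $S$ produces smooth moduli spaces indexed by weights of $\fg$, and the intersection complex on the singular moduli space is an alternating sum of their direct images. The second is a version of the Macdonald formula of Maulik--Yun \cite{MY14} and Migliorini--Shende \cite{MS13} for curves on $S$ (Proposition~\ref{prop:mac}). We derive it from Verdier duality and a bound on weights, so that no support theorem is needed. The passage from a Macdonald formula to stable numbers follows \cite{PSSZ24,SZ}.

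The first ingredient is a global form of Nakajima's branching theory for quiver varieties \cite{Nak09}. Craw, Gammelgaard, Gyenge and Szendr\H{o}i \cite{CGGS21} identified the Hilbert schemes of $\bC^2/\Gamma$ with quiver varieties. Nakajima \cite{Nak20} used the resulting stratification to prove the formula of \cite{GNS18} for their ordinary Euler numbers. The analogue of Theorem~\ref{thm:hilb} for $\bC^2/\Gamma$ could also be extracted from \cite{CGGS21,Nak09}. On projective surfaces, Ishii \cite{Ish92} compared moduli of reflexive sheaves on $S$ with moduli on $X$, and Yoshioka \cite{Yos06} constructed Lie algebra actions on the homology of smooth moduli spaces from ADE configurations. For K3 surfaces, see also Papallo's symplectic resolutions in positive rank \cite{Pap26}, and \cite{BMC} for one-dimensional sheaves on the resolution.

\begin{rmk}
If $-K_S$ is not nef, our statement about the whole of $M_{\beta,\chi}$ is conditional on (iii). This is the hypothesis of \cite[Theorem~1.1]{SZ} in the smooth case. We prove nothing about non-rational singularities.
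\end{rmk}

Section~\ref{sec:pre} gathers facts on Hodge modules, linear systems and quiver varieties. Section~\ref{sec:weyl} contains the character formula and the proof of Theorem~\ref{thm:hilb}. Section~\ref{sec:int} treats integral curves and proves cases (ii) and (iii) of Theorem~\ref{thm:stab}. Section~\ref{sec:nef} proves case (i) and Theorem~\ref{thm:conv}, and ends with some questions.

\subsection*{Conventions}
We work over $\bC$, sheaves are coherent, and cohomology has rational coefficients. Moduli spaces carry their reduced structure. Intersection numbers on $S$ are those of $\bQ$-Cartier divisors. Except in \S\S\ref{sec:conv}--\ref{sec:ques}, $S$ is a Du Val surface.

\section{Preliminaries}\label{sec:pre}

\subsection{Intersection cohomology and Hodge modules}
We use Saito's theory \cite{Sai90}. Let $Y$ be a reduced quasi-projective scheme. We denote by $\II_Y$ the sum of the intersection complexes of its irreducible components, shifted so that it is the constant sheaf on a dense open subset. Thus $\IH^k(Y)=H^k(Y,\II_Y)$. If $Y$ is irreducible and $Z\subset Y$ is closed, the cosupport condition gives
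\begin{equation}\label{eq:restr}
\IH^k(Y)\cong\IH^k(Y\setminus Z)\qquad\text{for }k<\codim(Z,Y).
\end{equation}

The Grothendieck group $K(Y)$ of mixed Hodge modules is free on the simple objects, so it is graded by weight. The Tate twist $(-1)$ defines an operator $\bL$ of weight $2$. Verdier duality $\bD$ changes the sign of weights. The complex $\II_Y$ is pure of weight $0$, and so are its proper direct images. A pure complex $A$ of weight $0$ is isomorphic to $\bigoplus_j\pH^j(A)[-j]$, where $\pH^j(A)$ is semisimple of weight $j$. Hence $A$ is determined by its class in $K(Y)$.

Put $b=\dim|\beta|$. For an open subset $B\subset|\beta|$ and $Y=h^{-1}(B)$, we index the perverse filtration as in \cite{SZ}:
\[
\Gr_i^P\IH^k(Y)=H^{k-b-i}\big(B,\pH^{b+i}(Rh_*\II_Y)\big).
\]

The next lemma is modelled on the characterization of the Kazhdan--Lusztig basis.

\begin{lem}\label{lem:pure}
Let $A\in K(Y)$ satisfy $\bD A=\bL^{-e}A$. Suppose that every irreducible closed $Z\subset Y$ has a dense open subset $Z^\circ$ such that $A|_{Z^\circ}\in K(Z^\circ)$ has weights $\le e$. Then $A$ is homogeneous of weight $e$.
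\end{lem}
\begin{proof}
Suppose that simple objects of weight $>e$ occur in $A$, and let $Z$ be maximal among their supports. Shrink $Z^\circ$ so that it misses the other supports of such objects. Those with support $Z$ restrict to pairwise distinct simple objects of weight $>e$ on $Z^\circ$. Restriction is right exact for the perverse $t$-structure and does not raise weights. So the constituents of weight $\le e$ restrict to classes with weights $\le e$ and cannot cancel them. This contradicts the hypothesis. Hence $A$ has weights $\le e$, and by duality it has weights $\ge e$.
\end{proof}

\subsection{Linear systems}
We regard $C\in|\beta|$ as the subscheme with ideal $\cO_S(-C)$, and write $s_C$ for a defining section and $g$ for its arithmetic genus. Put
\[N_C=\cO_S(\beta)/\cO_Ss_C\cong\omega_C\otimes\omega_S^{-1}.\]
If $C$ is reduced, with normalization $\nu:\tilde C\to C$, then
\[A_C=N_C/(\nu_*\omega_{\tilde C}\otimes\omega_S^{-1})\]
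is a quotient of $\cO_S(\beta)$ of length $\delta(C)=\operatorname{length}(\nu_*\cO_{\tilde C}/\cO_C)$.

By Riemann--Roch, $\chi(\cO_S(D))-\frac12D\cdot(D-K_S)$ depends only on $D$ modulo Cartier divisors. There are finitely many such classes, so
\begin{equation}\label{eq:rr}
\chi(\cO_S(D))=\tfrac12D\cdot(D-K_S)+O(1).
\end{equation}
Here and below, $O(1)$ is bounded in terms of $S$ alone.

\begin{lem}\label{lem:lin}
Let $\beta$ be $m$-very ample, with $m\ge1$.
\begin{enumerate}[(i)]
\item The divisor $\beta$ is ample. If $\beta\sim C_1+C_2$ with $C_1,C_2$ nonzero and effective, then $C_1\cdot C_2\ge m/2$.
\item If the general member $C$ of an irreducible closed subset $Z\subset|\beta|$ is reduced, then $\codim(Z,|\beta|)\ge\min\{\delta(C),m+1\}$.
\item The open subset $U=\{C\in|\beta|^{\mathrm{int}}:\delta(C)\le m\}$ satisfies \[\codim(|\beta|\setminus U,|\beta|)\ge m/3-O(1).\]
\end{enumerate}
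\end{lem}
\begin{proof}
(i) Take $m+1$ general points on an integral curve $D$. Some member of $|\beta|$ contains the first $m$ and not the last, so $\beta\cdot D\ge m$. Hence $\beta$ is ample by Nakai's criterion. With $x_i=\beta\cdot C_i\ge m$, the Hodge index theorem gives
\[C_1\cdot C_2=x_1-C_1^2\ge x_1-\frac{x_1^2}{x_1+x_2}=\frac{x_1x_2}{x_1+x_2}\ge\frac m2.\]

(ii) We use the classical argument with adjoint conditions (cf.~\cite{DH88}). Over a dense open subset of $Z$, the normalizations form a smooth family which maps to $X$. Let $\phi:\tilde C\to X$ be a general member. A tangent vector to $Z$ gives a section of $\phi^*T_X/T_{\tilde C}$. Wedging with $d\phi$ gives a regular section of $\omega_{\tilde C}\otimes\phi^*\omega_X^{-1}=\omega_{\tilde C}\otimes\nu^*\omega_S^{-1}$. Generically on $C$, this is up to sign the section of $N_C$ defined by the tangent vector. So $T_CZ$ lies in the kernel of $H^0(\cO_S(\beta))/\bC s_C\to A_C$. This map has rank at least $\min\{\delta(C),m+1\}$.

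(iii) Let $l=\lfloor(m+1)/3\rfloor$. Being singular at $l$ given smooth points of $S$ imposes $3l$ conditions, and the points vary in dimension $2l$. So the non-reduced curves have codimension at least $l$. If $C=C_1+C_2$ is reduced and reducible, then \eqref{eq:rr} and (i) give
\[\delta(C)\ge\chi(\cO_{C_1})+\chi(\cO_{C_2})-\chi(\cO_C)\ge m/2-O(1).\]
Now apply (ii) to these curves and to the integral curves with $\delta>m$.
\end{proof}

\subsection{The canonical stack and quiver varieties}\label{sec:stack}
Let $\pi:\cS\to S$ be the canonical smooth Deligne--Mumford stack of $S$. Over a singular point $p$ it is \'etale locally $[\bC^2/\Gamma_p]$ with $\Gamma_p\subset\operatorname{SL}_2$, and $\pi$ is an isomorphism elsewhere. The functor $\pi_*$ is exact, $\pi_*\pi^*=\mathrm{id}$, and $\omega_\cS=\pi^*\omega_S$.

Call a sheaf $N$ on $\cS$ \emph{null} if $\pi_*N=0$. By the McKay correspondence, the null sheaves form the category of finite-dimensional modules over the preprojective algebra $\Pi$ of the Dynkin diagram of $\fg$. This algebra is finite-dimensional. The simple objects $T_i$ are the skyscraper sheaves of the nontrivial irreducible representations of the groups $\Gamma_p$. They correspond to the simple roots $\alpha_i$, and $\chi(T_i,T_j)=(\alpha_i,\alpha_j)$. For null $N$, Serre duality reads $\Ext^j(N,\cF)\cong\Ext^{2-j}(\cF,N)^\vee$.

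Let $\Lambda\supset\Lambda_0$ be the weight and root lattices, and let $W$ be the Weyl group. Define the \emph{weight} $\wt(\cF)\in\Lambda$ of a sheaf on $\cS$ by
\[(\wt(\cF),\alpha_i)=-\chi(T_i,\cF).\]
It is additive, constant in flat families, and unchanged by twisting with line bundles from $S$. We have $\wt(T_i)=-\alpha_i$. The sheaf $\cO_\cS$ and the skyscraper sheaves of regular representations have weight $0$. Hence all sheaves of finite length have weight in $\Lambda_0$.

Let $\cL=\cO_\cS(\beta)$. This is a line bundle with $\pi_*\cL=\cO_S(\beta)$. Its weight is $-\eta$, where $\eta$ is the sum of the fundamental weights attached to the nontrivial characters among the fibers of $\cL$. These fundamental weights are minuscule. So the dominant weight $\varpi=\varpi_\beta$ in the orbit $W(-\eta)$ is the smallest dominant weight in $\wt(\cL)+\Lambda_0$. For $\mu\in\varpi+\Lambda_0$ put
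\[d(\mu)=\tfrac12\big((\mu,\mu)-(\varpi,\varpi)\big)\in\bZ_{\ge0}.\]
Let $V_\lambda(\mu)$ be the $\mu$-weight space of the irreducible representation with highest weight $\lambda$. For dominant $\lambda\in\varpi+\Lambda_0$ we have $V_\lambda(\varpi)\ne0$, and $d(\lambda)>0$ unless $\lambda=\varpi$.

We need two known results on quiver varieties.

\begin{prop}[{\cite{Nak94,Nak98,ST11}}]\label{prop:gr}
For dominant $\lambda$, let $I_\lambda$ be the injective $\Pi$-module with socle $\bigoplus_iT_i^{\oplus(\lambda,\alpha_i)}$. The projective scheme $\Gr(\lambda,\mu)$ of submodules of $I_\lambda$ with dimension vector $\lambda-\mu$ has exactly $\dim V_\lambda(\mu)$ irreducible components. Each has dimension $\frac12((\lambda,\lambda)-(\mu,\mu))$.
\end{prop}

Indeed, \cite{ST11} identifies $\Gr(\lambda,\mu)$ with Nakajima's Lagrangian quiver variety.

\begin{prop}[{\cite{Nak94,Nak01,Kuz07}; see also \cite[\S1]{Nak20}}]\label{prop:loc}
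Let $\Gamma\subset\operatorname{SL}_2$ be finite, and let $X_\Gamma$ be the minimal resolution of $\bC^2/\Gamma$. Let $\mathbf v$ be a virtual representation of $\Gamma$ in which the trivial representation has multiplicity $\mathbf v_0$. Put $e=\mathbf v_0-\frac12(\mathbf v,\mathbf v)$, using the affine Cartan form. The Hilbert scheme of invariant subschemes of $\bC^2$ of type $\mathbf v$ is empty if $e<0$. Otherwise it is smooth of dimension $2e$ and has the Betti numbers of $X_\Gamma^{[e]}$, and both spaces have pure cohomology of Tate type. The locus of subschemes supported at the origin has dimension at most $e$.
\end{prop}

\section{A character formula for intersection complexes}\label{sec:weyl}

\subsection{Lifts of sheaves}
Call a sheaf on $S$ or $\cS$ \emph{admissible} if it has no nonzero subsheaf of dimension $0$. A \emph{lift} of an admissible sheaf $F$ on $S$ is an admissible sheaf $\cF$ on $\cS$ with an isomorphism $\pi_*\cF\cong F$. The quotient $F^\flat$ of $\pi^*F$ by its maximal zero-dimensional subsheaf is a lift. Put $\lambda(F)=\wt(F^\flat)$.

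\begin{lem}\label{lem:lift}
The weight $\lambda=\lambda(F)$ is dominant, and there is an extension
\begin{equation}\label{eq:univ}
0\to F^\flat\to F^\sharp\to I_\lambda\to0
\end{equation}
such that taking preimages of submodules is a bijection from $\Gr(\lambda,\mu)$ to the set of isomorphism classes of lifts of $F$ of weight $\mu$.
\end{lem}
\begin{proof}
Let $N$ be null. Then $\Hom(N,F^\flat)=0$ by admissibility, and $\Ext^2(N,F^\flat)=\Hom(F^\flat,N)^\vee=0$ by adjunction. So $\Ext^1(-,F^\flat)$ is exact on $\Pi$-modules, and it is represented by an injective module $I$. Since
\[\dim\Hom(T_i,I)=-\chi(T_i,F^\flat)=(\lambda,\alpha_i),\]
the weight $\lambda$ is dominant and $I\cong I_\lambda$. The identity of $I$ gives \eqref{eq:univ}.

For any lift $\cF$, the map $\pi^*F\to\cF$ induces an inclusion $F^\flat\subset\cF$ with null quotient $N$. An extension of $N$ by $F^\flat$ is admissible if and only if it splits over no nonzero submodule of $N$. This means that the classifying map $N\to I$ is injective. Finally, $\wt(\cF)$ is $\lambda$ minus the dimension vector of $N$.
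\end{proof}

\subsection{The character formula}
Let $Y$ be a reduced quasi-projective scheme which carries, \'etale locally, a flat family of admissible sheaves $F_y$ on $S$, with $\lambda(F_y)\in\varpi+\Lambda_0$ for all $y$.

\begin{defn}
A \emph{system of lifts} for $Y$ consists of projective morphisms $p_\mu:Y(\mu)\to Y$, for $\mu\in\varpi+\Lambda_0$, where $Y(\mu)$ is a moduli space of pairs $(y,\cF)$ with $\cF$ a lift of $F_y$ of weight $\mu$. This means that the points of $Y(\mu)$ are these pairs, that the lifts form a flat family \'etale locally on $Y(\mu)$, and that a flat family of pairs over a reduced base induces a morphism to $Y(\mu)$. The system is \emph{smooth of dimension $D$} if each nonempty $Y(\mu)$ is smooth of pure dimension $D-2d(\mu)$.
\end{defn}

\begin{thm}\label{thm:weyl}
Suppose that $Y$ has a smooth system of lifts of dimension $D$. For $\sigma\in W$ put $\mu_\sigma=\varpi+\rho-\sigma\rho$. Then $Y$ has pure dimension $D$, and in $K(Y)$
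\begin{equation}\label{eq:weyl}
[\II_Y]=\sum_{\sigma\in W}\sgn(\sigma)\,\bL^{d(\mu_\sigma)}\,[Rp_{\mu_\sigma*}\bQ].
\end{equation}
\end{thm}
\begin{proof}
Let $Y_\lambda=\{y:\lambda(F_y)=\lambda\}$. If $Y_\lambda$ is nonempty, then so is $Y(\lambda)$, and $2d(\lambda)\le D$. Thus only finitely many $\lambda$ occur. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:gr}, the closed set $p_\lambda(Y(\lambda))$ is the union of the $Y_{\lambda'}$ with $\lambda'\ge\lambda$. So $Y_\lambda$ is locally closed, and $p_\lambda$ restricts to a proper bijection from an open subset $Y'_\lambda\subset Y(\lambda)$ onto $Y_\lambda$. In particular, $Y_\lambda$ is homeomorphic to a smooth scheme of pure dimension $D-2d(\lambda)$.

We claim that over $Y_\lambda$ the map $p_\mu$ is a topological fiber bundle with fiber $\Gr(\lambda,\mu)$ and structure group $\operatorname{Aut}(I_\lambda)$. Let $T\to Y_\lambda'$ be an affine \'etale chart carrying the family $\cF$ of the sheaves $F_y^\flat$. Since $\Hom$ and $\Ext^2$ from null sheaves vanish on all fibers, $N\mapsto\Ext^1(N\boxtimes\cO_T,\cF)$ is an exact functor to vector bundles on $T$, and it commutes with base change. Its value on $\Pi$ gives a family of $\Pi$-modules which represents it. All members are isomorphic to $I_\lambda$, and $T$ is reduced, so the family is \'etale locally constant. After refining $T$, the extensions \eqref{eq:univ} therefore form a family. This gives a morphism
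\[T\times\Gr(\lambda,\mu)_{\mathrm{red}}\to T\times_YY(\mu),\]
which is proper, and bijective by Lemma~\ref{lem:lift}. Two trivializations differ by a map to $\operatorname{Aut}(I_\lambda)$, which proves the claim.

The group $\operatorname{Aut}(I_\lambda)$ is connected, so it preserves each irreducible component of $\Gr(\lambda,\mu)$. Hence the top cohomology of the fibers is a constant local system of rank $\dim V_\lambda(\mu)$ on $Y_\lambda$. The fibers have dimension $d(\lambda)-d(\mu)$, and
\[\dim Y_\lambda+2(d(\lambda)-d(\mu))=\dim Y(\mu).\]
So $p_\mu$ is semismall, and all strata in its image are relevant. The decomposition theorem for semismall maps \cite{BM83} gives
\begin{equation}\label{eq:satake}
\bL^{d(\mu)}[Rp_{\mu*}\bQ]=\sum_\lambda\dim V_\lambda(\mu)\cdot\bL^{d(\lambda)}[\II_{\overline{Y}_\lambda}].
\end{equation}

The map $p_\varpi$ is surjective, and $\dim p_\varpi^{-1}(Y_\lambda)=D-d(\lambda)<D$ for $\lambda\neq\varpi$. So $Y_\varpi$ is dense in $Y$. Comparing coefficients of $e^{\varpi+\rho}$ in Weyl's formula
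\[\operatorname{ch}V_\lambda\cdot\sum_\sigma\sgn(\sigma)e^{\sigma\rho}=\sum_\sigma\sgn(\sigma)e^{\sigma(\lambda+\rho)}\]
shows that $\sum_\sigma\sgn(\sigma)\dim V_\lambda(\mu_\sigma)$ is $1$ for $\lambda=\varpi$ and $0$ otherwise. Now \eqref{eq:weyl} follows from \eqref{eq:satake}.
\end{proof}

\subsection{Hilbert schemes of points}
Let $S_\beta^{[n]}$ be the Quot scheme of subsheaves $J\subset\cO_S(\beta)$ of colength $n$. For Cartier $\beta$ it is $S^{[n]}$, so Theorem~\ref{thm:hilb} is a special case of the following.

\begin{thm}\label{thm:quot}
For every Weil divisor $\beta$, the scheme $S_\beta^{[n]}$ is irreducible of dimension $2n$, and
\[\sum_{n\ge0}E\big(\IH^*(S_\beta^{[n]})\big)t^n=G_X(u,v,t)\,\Delta_\beta(uvt).\]
\end{thm}
\begin{proof}
A lift of $J$ embeds in $\cL$ away from the stacky points. The embedding extends uniquely across them, also in families, because $\cL$ is locally free. So the schemes
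\[S_\beta^{[n]}(\mu)=\{\cJ\subset\cL:\ \cL/\cJ\text{ has finite length},\ h^0(\cL/\cJ)=n,\ \wt(\cJ)=\mu\}\]
form a system of lifts. They are projective by \cite{OS03}. Locally they are products of Hilbert schemes of smooth surfaces and of the schemes in Proposition~\ref{prop:loc}, so they are smooth.

At a singular point $p$, write the representation $\cL/\cJ$ as $n_p$ times the regular representation plus a combination $\gamma_p$ of nontrivial irreducible representations. Regard $\gamma_p$ as an element of $\Lambda_0$. The $p$-component of $\mu$ is then $\mu_p=\gamma_p-\eta_p$. Twisting by a character preserves the affine Cartan form. So the number $e$ of Proposition~\ref{prop:loc} is
\[n_p+(\eta_p,\gamma_p)-\tfrac12(\gamma_p,\gamma_p)=n_p-d_p,\qquad d_p=\tfrac12\big((\mu_p,\mu_p)-(\eta_p,\eta_p)\big).\]
As $\sum_pd_p=d(\mu)$, the system is smooth of dimension $2n$.

We next compute with generating series of classes of compactly supported cohomology. These series are multiplicative when subschemes are decomposed by support. By Proposition~\ref{prop:loc}, the series of $[\bC^2/\Gamma_p]$ with $\mu_p$ fixed is $t^{d_p}$ times the series of $X_{\Gamma_p}$. Divide both by the series of $(\bC^2\setminus0)/\Gamma_p$. We find that the series of quotients of $\cL$ supported at $p$ is $t^{d_p}$ times the series of subschemes of $X$ supported on $f^{-1}(p)$. Multiplying over all $p$ and by the series of the smooth locus of $S$, we get
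\[\sum_nE\big(H^*(S_\beta^{[n]}(\mu))\big)t^n=t^{d(\mu)}G_X(u,v,t).\]
In particular $S_\beta^{[n]}(\varpi)$ is connected, so its image $S_\beta^{[n]}$ is irreducible.

By Theorem~\ref{thm:weyl}, the series in the statement is $G_X\cdot\sum_\sigma\sgn(\sigma)(uvt)^{d(\mu_\sigma)}$. Since $d(\mu_\sigma)=(\varpi+\rho,\rho-\sigma\rho)$, the sum is $\Delta_\beta(uvt)$ by Weyl's denominator identity.
\end{proof}

\section{Intersection cohomology over integral curves}\label{sec:int}
In this section $\beta$ is $m$-very ample, and $U$ is the open set of Lemma~\ref{lem:lin}(iii). We take $m$ large enough that $U$ is nonempty.

\subsection{Relative Quot schemes and compactified Jacobians}
Let
\[\cC^{[n]}=\{(J,C)\in S_\beta^{[n]}\times|\beta|:s_C\in H^0(J)\}.\]
For Cartier $\beta$ this is the relative Hilbert scheme of the universal curve. It has a system of lifts
\[\cC^{[n]}(\mu)=\{(\cJ,C)\in S_\beta^{[n]}(\mu)\times|\beta|:s_C\in H^0(\cJ)\}.\]
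Each $\cC^{[n]}(\mu)$ is the zero locus of a section of a vector bundle of rank $n$, with fibers $H^0(\cL/\cJ)$. We write $\tau_n$ for the projections to $|\beta|$, write $C^{[n]}(\mu)$ for the fiber over $C$, and indicate restriction to $U$ by a subscript. Let $\hat C\subset\cS$ be the zero locus of $s_C\in H^0(\cL)$.

The following local lemma goes back to Fantechi, G\"ottsche and van Straten \cite{FGvS99}.

\begin{lem}\label{lem:cond}
Let $R=\bC[[x,y]]$, let $I\subsetneq R$ have finite colength, and let $s\in I$ be reduced. The image of $\Hom(I,R/I)\to R/I$, $\phi\mapsto\phi(s)$, contains the image of the conductor of $R/(s)$.
\end{lem}
\begin{proof}
By the Hilbert--Burch theorem, $I$ is generated by the maximal minors of an $r\times(r-1)$ matrix. Adding a column, we get a square matrix $\Theta$ with $\det\Theta=s$ and $\coker\Theta=I/(s)$. Let $\Theta'$ be any $r\times r$ matrix. The minors of the first $r-1$ columns of $\Theta+\epsilon\Theta'$ define a flat first-order deformation of $I$. It contains $s+\epsilon\operatorname{tr}(\adj(\Theta)\Theta')$. So the image contains the ideal generated by the entries of $\adj\Theta$.

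A homomorphism $I/(s)\to R/(s)$ is given by a row vector $z$ with $z\Theta=sz'$ for some $z'$, and then $z=z'\adj\Theta$. So its values lie in that ideal. Choose $a\in I/(s)$ which generates the extension of this ideal to the normalization. For $c$ in the conductor, multiplication by $c/a$ is such a homomorphism, and it takes the value $c$.
\end{proof}

\begin{prop}\label{prop:sm}
The schemes $\cC_U^{[n]}(\mu)$ form a smooth system of lifts of dimension $b+n$.
\end{prop}
\begin{proof}
The differential of the defining section at $(\cJ,C)$ is induced by
\[H^0(\cL)\oplus\Hom(\cJ,\cL/\cJ)\to H^0(\cL/\cJ),\qquad(s',\phi)\mapsto s'-\phi(s_C).\]
We show that it is onto. In the charts of $\cS$, the curve $\hat C$ is reduced and planar. Let $\mathfrak c\subset\cO_\cS$ be the preimage of its conductor. Apply Lemma~\ref{lem:cond} and take invariants. This shows that the cokernel of $\phi\mapsto\phi(s_C)$ is a quotient of $H^0(\cL/\mathfrak c\cL)$. The subsheaf $\mathfrak c\,\omega_{\hat C}$ consists of the forms that are regular on the normalization. The invariant regular forms on a smooth curve are the regular forms on its quotient. Hence $\pi_*(\cL/\mathfrak c\cL)=A_C$. This sheaf has length $\delta(C)\le m$, so $H^0(\cL)$ surjects onto it.
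\end{proof}

Fix $\chi$, and write $M^\circ=M^\circ_{\beta,\chi}$ and $M_U=h^{-1}(U)$. Choose $a$ so large that
\begin{equation}\label{eq:n}
n=\chi(N_C)-\chi+a\,H\cdot\beta\ \ge\ 2g.
\end{equation}
Let $\cF$ be a lift of a sheaf $F\in M^\circ$ supported on $C$. Since $s_C$ annihilates $\cF$, Serre duality gives
\[
\Hom(\cF(-aH),\cL|_{\hat C})=\Ext^1(\cF(-aH),\cO_\cS)=H^1(F(K_S-aH))^\vee.
\]
The sheaf $F(K_S-aH)$ has Euler characteristic $g-1-n<\chi(\cO_C)$, so it has no sections. Hence this space has dimension $n+1-g>0$, and its formation commutes with base change. Its nonzero elements are injective maps. In particular $\wt(\cF)\in\varpi+\Lambda_0$.

The sheaf $\cF$ has rank one on an integral curve, so it is stable for every polarization of $\cS$. It defines a point of Nironi's projective moduli space of semistable sheaves on $\cS$ \cite{Nir08}. Over $|\beta|^{\mathrm{int}}$, consider the Abel map (cf.~\cite{AK80})
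\begin{equation}\label{eq:abel}
(\cJ,C)\longmapsto\big((\cJ/\cO_\cS s_C)(aH),\,C\big)
\end{equation}
from $\cC^{[n]}(\mu)$ to the product of Nironi's space with $|\beta|^{\mathrm{int}}$. It is proper. By the previous paragraph, its image $M^\circ(\mu)$ consists of all lifts of weight $\mu$ of sheaves in $M^\circ$. So the $M^\circ(\mu)$ form a system of lifts for $M^\circ$.

\'Etale locally on $M^\circ(\mu)$, the source of \eqref{eq:abel} is the projectivization of the bundle of the above $\Hom$ spaces. Thus \eqref{eq:abel} is a $\bP^{n-g}$-bundle. By Proposition~\ref{prop:sm}, the restrictions $M_U(\mu)$ form a smooth system of lifts of dimension $b+g$.

For an integral curve $C$, let $C^\circ$ be the set of points where both $C$ and $S$ are smooth. Let $R_j(\mu)\subset C^{[j]}(\mu)$ be the locus where $\cL/\cJ$ is supported on $C\setminus C^\circ$. Decomposing by support gives a stratification
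\begin{equation}\label{eq:strat}
C^{[n]}(\mu)=\bigsqcup_{j=0}^n\Sym^{n-j}(C^\circ)\times R_j(\mu)\qquad(n\ge0).
\end{equation}

\begin{lem}\label{lem:dim}
Let $C$ be integral, and let $M_C(\mu)$ be the fiber of $M^\circ(\mu)$ over $C$. For all $n$, $j$ and $\chi$,
\begin{gather*}
\dim C^{[n]}(\mu)\le n-d(\mu),\qquad\dim M_C(\mu)\le g-d(\mu),\\
\dim R_j(\mu)\le\min\{j,\delta(C)\}-d(\mu).
\end{gather*}
\end{lem}
\begin{proof}
The quotients supported on a fixed finite set form a locus of at most half the dimension of $S_\beta^{[j]}(\mu)$. This follows from Proposition~\ref{prop:loc} at the singular points of $S$, and from Brian\c con's theorem at the smooth points. So $\dim R_j(\mu)\le j-d(\mu)$. The first bound follows from \eqref{eq:strat}, and the second from \eqref{eq:abel}.

Write $\cF=\cJ/\cO_\cS s_C$ for a point of $R_j(\mu)$. Stratify $R_j(\mu)$ according to the line bundle that $\pi_*\cF$ generates inside $\nu^*N_C/\text{torsion}$, and let $R'$ be a stratum. Let $\tilde g=g-\delta(C)$, and let $V\subset\Sym^{\tilde g}(C^\circ)$ be the dense open set of divisors $D$ with $h^0(\tilde C,\cO(D))=1$. Consider
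\[R'\times V\to M_C(\mu),\qquad(\cF,D)\mapsto\cF(-D),\]
for the appropriate value of $\chi$. An isomorphism $\cF(-D)\cong\cF'(-D')$ is multiplication by a rational function on $\tilde C$ with divisor $D'-D$. So $D=D'$, the function is constant, and $\cF=\cF'$. The map is therefore injective, and $\dim R'\le g-d(\mu)-\tilde g$.
\end{proof}

\begin{cor}\label{cor:irr}
The scheme $M^\circ$ is irreducible of dimension $b+g$, and its fibers over $|\beta|^{\mathrm{int}}$ have dimension at most $g$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:lift} every sheaf in $M^\circ$ has a lift of weight $\varpi$. So Lemma~\ref{lem:dim} bounds the fibers, and for $n$ as in \eqref{eq:n} the part of $\cC^{[n]}(\varpi)$ over $|\beta|^{\mathrm{int}}$ surjects onto $M^\circ$. The components of this zero locus have dimension at least $b+n$, and its fibers have dimension at most $n$. Hence every component of $M^\circ$ dominates $|\beta|$. The general curve is smooth by Lemma~\ref{lem:lin}(ii), so the general fiber of $h$ is irreducible of dimension $g$.
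\end{proof}

\subsection{A Macdonald formula}

\begin{prop}\label{prop:mac}
Let $\cP_i=\pH^{b+i}(Rh_*\II_{M_U})$. Then $\cP_i=0$ for $i<0$, and for all $n\ge0$ there is an isomorphism of complexes of Hodge modules on $U$
\[
R\tau_{n*}\II_{\cC_U^{[n]}}\cong\bigoplus_{i+j\le n;\ i,j\ge0}\cP_i(-j)[-b-i-2j].
\]
\end{prop}
\begin{proof}
Fix $\mu$ and put $b'=b-2d(\mu)$. In $K(U)$ define
\[Z_n=[R\tau_{n*}\bQ_{\cC_U^{[n]}(\mu)}],\qquad\sum_{n\ge0}B_nt^n=(1-t)(1-\bL t)\sum_{n\ge0}Z_nt^n,\]
so that $Z_n=\sum_{i+j\le n}\bL^jB_i$. Set $B_n=0$ for $n<0$.

\smallskip\noindent\emph{Step 1: $B_n$ is homogeneous of weight $b'+n$.}
We apply Lemma~\ref{lem:pure}. Proposition~\ref{prop:sm} gives $\bD Z_n=\bL^{-b'-n}Z_n$. Since $B_n=Z_n-(1+\bL)Z_{n-1}+\bL Z_{n-2}$, it follows that $\bD B_n=\bL^{-b'-n}B_n$.

Let $T$ be a small smooth dense open subset of an irreducible closed subset of $U$. We may assume that $\delta=\delta(C)$ is constant on $T$, that the sets $C\setminus C^\circ$ form a finite \'etale cover of $T$, and that the finitely many direct images used below are variations of mixed Hodge structure. By Lemma~\ref{lem:lin}(ii), $\delta\le b-\dim T$.

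Let $\mathsf H$ be the variation with fibers $H^1_c(C^\circ)$, and let $\mathsf R_j$ be the virtual variation with fibers $H_c^*(R_j(\mu))$. The stratification \eqref{eq:strat} holds in the family over $T$. The K\"unneth formula then gives, modulo $t^{n+1}$,
\[
\sum_lB_l|_T\,t^l=(1-t)^\varepsilon\Big(\sum_i(-1)^i[\wedge^i\mathsf H]\,t^i\Big)\Big(\sum_j\mathsf R_jt^j\Big).
\]
Here $\varepsilon=0$ if $C^\circ$ is projective, and $\varepsilon=1$ otherwise. The fibers of $\wedge^i\mathsf H$ have weights $\le i$. By Lemma~\ref{lem:dim}, the fibers of the variations that make up $\mathsf R_j$ have weights at most
\[2\min\{j,\delta\}-2d(\mu)\le j+\delta-2d(\mu).\]
So $B_n|_T$ is a combination of variations whose fibers have weights $\le n+\delta-2d(\mu)$. As Hodge modules they have weights at most $n+\delta-2d(\mu)+\dim T\le b'+n$. This proves Step 1.

\smallskip\noindent\emph{Step 2: $B_i$ is the part of weight $b'+i$ of the class $A\in K(U)$ of the direct image of $\bQ_{M_U(\mu)}$.}
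For $n$ as in \eqref{eq:n}, the Abel map gives $Z_n=(1+\bL+\dots+\bL^{n-g})A$. Multiplying by $1-\bL$, we get
\[\sum_{i\le n}B_i-\sum_{i\le n}\bL^{n-i+1}B_i=A-\bL^{n-g+1}A.\]
By Step 1 the second sum has weights $>b'+n$. We compare the parts of a fixed weight and let $n$ tend to infinity through the values \eqref{eq:n}. This proves Step 2.

\smallskip\noindent\emph{Step 3.}
Write $B_i(\mu)$ to show the dependence on $\mu$. The class
\[B_i'=\sum_\sigma\sgn(\sigma)\bL^{d(\mu_\sigma)}B_i(\mu_\sigma)\]
is homogeneous of weight $b+i$. By Step 2 and Theorem~\ref{thm:weyl} for $M_U$, it is the part of that weight of $[Rh_*\II_{M_U}]$. So $B_i'=(-1)^{b+i}[\cP_i]$. By Theorem~\ref{thm:weyl} for $\cC_U^{[n]}$, we have $[R\tau_{n*}\II]=\sum_{i+j\le n}\bL^jB_i'$. Thus the two complexes in the statement have the same class. Both are pure of weight $0$, so they are isomorphic.
\end{proof}

\subsection{The stable numbers}

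\begin{proof}[Proof of Theorem~\ref{thm:stab} in cases (ii) and (iii)]
Let $m=6k+m_S$ and $c=\codim(|\beta|\setminus U,|\beta|)$. By Lemma~\ref{lem:lin}(iii), we can choose $m_S$ so that $c>2k$ for all $k$. Note also that $b\ge m$.

Let $n,l\le k$. Since $\beta$ is $m$-very ample, $\cC^{[n]}$ is a $\bP^{b-n}$-bundle over $S_\beta^{[n]}$. By Theorem~\ref{thm:quot} it is irreducible of dimension $b+n$. The complement of $\cC_U^{[n]}$ has dimension at most $b-c+2n$, hence codimension at least $c-n>k$. By \eqref{eq:restr} and the projective bundle formula,
\begin{equation}\label{eq:one}
\IH^l(\cC_U^{[n]})\cong\bigoplus_{j\ge0}\IH^{l-2j}(S_\beta^{[n]})(-j).
\end{equation}

Put $N^{i,l}=\Gr^P_i\IH^l(M_U)=H^{l-b-i}(U,\cP_i)$. It vanishes unless $0\le i\le l$. Proposition~\ref{prop:mac} gives
\begin{equation}\label{eq:two}
\IH^l(\cC_U^{[n]})\cong\bigoplus_{i+j\le n;\ i,j\ge0}N^{i,l-2j}(-j).
\end{equation}
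Taking $n=i$ shows that $N^{i,l}$ is a summand of \eqref{eq:one}, so it is pure of weight $l$. By \eqref{eq:one}, \eqref{eq:two} and Theorem~\ref{thm:quot}, the series
\[
\frac{\sum_{i,l\le k}E(N^{i,l})\,t^i}{(1-t)(1-uvt)}\qquad\text{and}\qquad\frac{G_X(u,v,t)\,\Delta_\beta(uvt)}{1-uv}
\]
agree in degree $\le k$ in $t$ and total degree $\le k$ in $u,v$. This proves the conclusion about \eqref{eq:refined} for $M_U$.

In cases (ii) and (iii), Corollary~\ref{cor:irr} and the hypothesis show that $Y$ is irreducible and that $Y\setminus M_U$ has codimension $>k$. By \eqref{eq:restr}, the restriction $\IH^k(Y)\to\IH^k(M_U)$ is an isomorphism. A decomposition of $Rh_*\II_Y$ into its perverse cohomology objects restricts to such a decomposition on $U$. So the restriction is an isomorphism on each $\Gr_i^P$. Finally, we obtain \eqref{eq:betti} by cancelling the factor $1-t$ in \eqref{eq:refined} and setting $t=1$ and $u=v=-q$.
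\end{proof}

\section{Surfaces with nef anticanonical divisor, and the converse}\label{sec:nef}

\subsection{Proof of stabilization}
Assume that $-K_S$ is nef. Then $-K_X=-f^*K_S$ is nef. We control sheaves on non-integral curves by moving them to $X$, where the following bound of Yuan is available.

\begin{lem}[{\cite[Theorem~1.2 and the proof of Corollary~1.3]{Yua23}}]\label{lem:yuan}
For a nonzero effective divisor $D$ on $X$, the stack of pure one-dimensional sheaves with fundamental cycle $D$ has dimension at most $p_a(D)-1$.
\end{lem}

By \cite{AV85}, the sheaf $f^*\cO_S(\beta)/\text{torsion}$ is a line bundle $\cO_X(\tilde\beta)$ with $Rf_*\cO_X(\tilde\beta)=\cO_S(\beta)$. In particular $|\tilde\beta|=|\beta|$. Let $E_i$ be the exceptional curves of $f$.

\begin{lem}\label{lem:X}
Let $F$ be a pure one-dimensional sheaf on $S$. Then $f^*F$ is pure and $Rf_*f^*F=F$. If the cycle of $F$ lies in $|\beta|$, there is also a pure sheaf $G$ on $X$ with cycle in $|\tilde\beta|$ and $Rf_*G=F$.
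\end{lem}
\begin{proof}
We have $Rf_*Lf^*F=F$, and the fibers of $f$ have dimension at most one. So $R^1f_*f^*F=0$, and $F\to f_*f^*F$ is surjective with zero-dimensional kernel. The kernel vanishes as $F$ is pure. Any sheaf $G$ with $Rf_*G=F$ is pure, because a zero-dimensional subsheaf would push forward to one of $F$.

Start with $G=f^*F$, and let $D$ be its cycle. Suppose that $D\cdot E_i<0$. Then $\chi(\cO_{E_i}(-1),G)>0$. By Serre duality there is a nonzero map $\cO_{E_i}(-1)\to G$ or $G\to\cO_{E_i}(-1)$. The first is injective as $G$ is pure. The second is surjective, because $R^1f_*$ of its image vanishes. Replace $G$ by the cokernel or the kernel. This preserves $Rf_*G$ and replaces $D$ by $D-E_i$. After finitely many steps $D$ is $f$-nef.

Now $\cO_X(D)$ is generated by $f_*\cO_X(D)\subset\cO_S(f_*D)$, by \cite[Theorem~12.1]{Lip69}. So $D\le D'$, where $D'\in|\tilde\beta|$ is the divisor corresponding to $f_*D$. Write $D'-D=\sum a_iE_i$, and add $\bigoplus_i\cO_{E_i}(-1)^{\oplus a_i}$ to $G$.
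\end{proof}

\begin{prop}\label{prop:nef}
Let $\beta$ be $m$-very ample, with $m$ sufficiently large in terms of $S$. Then $M_{\beta,\chi}$ is irreducible, and all fibers of $h$ have dimension at most $g+O(1)$.
\end{prop}
\begin{proof}
We adapt the dimension count of \cite[Proposition~2.2]{SZ}. Let $\mathfrak M$ be the stack of all pure sheaves $G$ on $X$ with cycle in $|\tilde\beta|$ and Euler characteristic $\chi$. The trace $\Ext^2(G,G)\to H^2(\cO_X)$ is surjective, because either $H^2(\cO_X)=0$ or $K_X$ is trivial. It kills obstructions. Fixing the determinant imposes at most $h^1(\cO_X)$ conditions. So every component of $\mathfrak M$ has dimension at least
\[\tilde\beta^2+\chi(\cO_X)-1=\big(\chi(\cO_X(\tilde\beta))-1\big)+\big(p_a(\tilde\beta)-1\big).\]
Since $\beta-K_S$ is ample, Kawamata--Viehweg vanishing on $S$ gives $\chi(\cO_X(\tilde\beta))-1=b$. By Lemma~\ref{lem:yuan}, every component of $\mathfrak M$ dominates $|\beta|$.

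On the open substack where $R^1f_*G=0$, the functor $f_*$ preserves flatness and commutes with base change. By Lemma~\ref{lem:X}, the smaller open substack where $f_*G$ is semistable maps onto $M_{\beta,\chi}$. Hence every component of $M_{\beta,\chi}$ meets $M^\circ$, which is irreducible by Corollary~\ref{cor:irr}.

Let $F$ be stable with cycle $C'$. Then $f^*F$ is a simple pure sheaf which determines $F$. Its cycle $D$ differs from $f^*C'$ by an exceptional $\bQ$-divisor, so $p_a(D)\le1+\frac12C'\cdot(C'+K_S)$. By Lemma~\ref{lem:yuan}, this number bounds the dimension of the space of stable sheaves with cycle $C'$. Consider polystable sheaves in a fiber of $h$ whose stable summands have cycles $C_1,\dots,C_r$. They form a family of dimension at most
\[r+\tfrac12\beta\cdot(\beta+K_S)-\tfrac12\sum_jC_j\cdot(\beta-C_j).\]
If $r\ge2$ and $m\ge4$, each term of the sum is at least $2$ by Lemma~\ref{lem:lin}(i). So all fibers have dimension at most $1+\frac12\beta\cdot(\beta+K_S)$, which is $g+O(1)$ by \eqref{eq:rr}.
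\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} in case (i)]
By Proposition~\ref{prop:nef} and Lemma~\ref{lem:lin}(iii), $M_{\beta,\chi}$ is irreducible and the complement of $M^\circ$ has codimension at least $m/3-O(1)$, where $m=6k+m_S$. After enlarging $m_S$, we are in case (iii).
\end{proof}

\subsection{Failure of stabilization for other rational singularities}\label{sec:conv}
Now let $S$ have rational singularities, with minimal resolution $f:X\to S$, and let $p$ be a singular point which is not of type ADE. The exceptional curves $E_j$ are smooth and rational with $E_j^2\le-2$. Some curve $E_1$ over $p$ has $E_1^2\le-3$. We first construct a rigid module from $E_1$, using the bundles of Wunram \cite{Wun88} and Van den Bergh \cite{VdB04}.

\begin{lem}\label{lem:rigid}
There is a reflexive sheaf $V$ on $S$, whose determinant is a multiple of $H$, such that $V_p$ is not free and $\Ext^1(V_p\oplus\cO_{S,p},V_p\oplus\cO_{S,p})=0$.
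\end{lem}
\begin{proof}
Choose an exceptional divisor $Z$ with $Z\cdot E_1>0$ and $Z\cdot E_j=0$ for $j\ne1$. For $a\gg0$, generators of $R^1f_*\cO_X(-Z)$ lift to $H^1(\cO_X(af^*H-Z))$. They define an extension
\[0\to\cO_X(af^*H)^{\oplus(r-1)}\to\cV\to\cO_X(Z)\to0\]
with $R^1f_*\cV^\vee=0$. The line bundles $\cO_X(Z)$ and $\omega_X$ are $f$-nef, hence $f$-generated \cite[Theorem~12.1]{Lip69}. So $\cV$ is $f$-generated and $R^1f_*(\cV^\vee\otimes\omega_X)=0$. By Esnault's criterion \cite{Esn85}, $V=f_*\cV$ is reflexive and $\cV=f^*V/\text{torsion}$. The determinant of $V$ is $(r-1)aH$. The module $V_p$ is not free, since $\cV$ has nonzero degree on $E_1$.

Replace $S$ by an affine neighborhood of $p$, and put $\cW=\cV\oplus\cO_X$. This bundle is globally generated and $H^1(\cW^\vee)=0$. It follows that $H^1(\cW)=0$ and $\Ext^1(\cW,\cW)=0$, and that $\cW|_{E_j}$ is a sum of copies of $\cO$ and $\cO(1)$. For $j\neq1$ it is trivial. Since $E_1^2\le-3$, for all $j$ we get
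\[\Ext^1(\cO_{E_j}(-1),\cW)=H^0\big(\cW|_{E_j}(1+E_j^2)\big)=0.\]
A sheaf $N$ with $Rf_*N=0$ is an iterated extension of the sheaves $\cO_{E_j}(-1)$, by the classification of simple perverse coherent sheaves \cite[Proposition~3.5.7]{VdB04}. So $\Hom(N,\cW)=\Ext^1(N,\cW)=0$ for all such $N$.

Consider the triangle $\cK\to Lf^*f_*\cW\to\cW$. The complex $\cK$ lies in degrees $\le0$, and $Rf_*\cK=0$. As the fibers of $f$ have dimension at most one, $Rf_*$ kills each cohomology sheaf of $\cK$. Hence $\Hom(\cK,\cW[1])=0$, and
\[\Ext^1(f_*\cW,f_*\cW)=\Hom(Lf^*f_*\cW,\cW[1])=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Say that a sheaf $F$ has \emph{type $l$} if a first syzygy module of $F_p$ is isomorphic to $V_p^{\oplus l}$ up to free summands. The number of generators minus the rank is insensitive to free summands, and it is positive for $V_p$. So a sheaf has at most one type.

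\smallskip\noindent\emph{Step 1: for $l\ge1$ and $d$ large in terms of $l$, the space $M^\circ_{dH,\chi}$ contains a sheaf of type $l$.}
Let $n$ be the rank of $V^{\oplus l}$. For $a'\gg0$, a general map $\phi':V^{\oplus l}\to\cO_S(a'H)^{\oplus(n-1)}$ is a surjection of vector bundles on a smooth open set $S'$ with finite complement. For $e\gg0$, add a general component $\phi'':V^{\oplus l}\to\cO_S(eH)$, and put $\phi=(\phi',\phi'')$. Then $\det\phi$ is a section of $\cO_S(dH)$, where $d-e$ does not depend on $e$.

On $S'$, this section is the restriction of $\phi''$ to the line bundle $\ker\phi'$. As $\phi''$ varies, these sections embed $S'$ in a projective space. By Bertini's theorem, $\det\phi$ defines an integral curve $C$. The sheaf $\coker\phi$ is pure because $V$ has depth $2$. It has rank one on $C$, so it is stable, and it has type $l$. Twisting by a multiple of a general point of $C$ adjusts its Euler characteristic to $\chi$.

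\smallskip\noindent\emph{Step 2: in a flat family $\cF$ over a smooth curve $T$, having type $l$ is an open condition.}
Suppose that $\cF_0$ has type $l$, and let $z$ be a local parameter at $0\in T$. Near $(p,0)$, let $\cN$ be the kernel of a surjection from a free sheaf onto $\cF$. It is flat over $T$, and its fibers are syzygies of the fibers of $\cF$. Put $\cN'=\cN_0\boxtimes\cO_T$. By Lemma~\ref{lem:rigid}, at $(p,0)$ we have
\[\Ext^1_{S\times T}(\cN',\cN_0)=\Ext^1_S(\cN_0,\cN_0)=0.\]
The sequence $0\to\cN\xrightarrow{z}\cN\to\cN_0\to0$ and Nakayama's lemma give $\Ext^1(\cN',\cN)=0$ at $(p,0)$. So the identity of $\cN_0$ lifts to a map $\cN'\to\cN$. By flatness it is an isomorphism near $(p,0)$. This proves Step 2.

\smallskip
Two stable sheaves on the same irreducible component of the moduli space are members of a flat family over a smooth connected curve. By Step 2, they cannot have different types. By Step 1, the number of types that occur tends to infinity with $d$.
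\end{proof}

\subsection{Further questions}\label{sec:ques}
Theorem~\ref{thm:hilb} identifies a character, and one would like to have the corresponding action.

\begin{question}
For a Du Val surface $S$, is there an action by correspondences of the Heisenberg algebra of $H^*(S)$ and the $W$-algebra of $\fg$ which makes $\bigoplus_n\IH^*(S^{[n]})$ the vacuum module?
\end{question}

Theorem~\ref{thm:weyl} makes no assumption on the rank of the sheaves. It should therefore apply to the moduli spaces of \cite{Pap26}.

\begin{question}
Does the factor $\Delta_\beta$ also govern the stable intersection cohomology of moduli spaces of sheaves of higher rank with determinant $\beta$?
\end{question}

Finally, Theorem~\ref{thm:conv} counts components and leaves the topology of each one open.

\begin{question}
For which normal surface singularities does the intersection cohomology of the component of $M_{dH,\chi}$ that dominates $|dH|$ stabilize?
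\end{question}

\end{document}
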